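\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{\mathbb{R}}
\def\Seg{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tcost}{tcost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dist}{dist}

\title{Faster $k$-means for segments and polylines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-means clustering of $n$ segments in the plane under the Hausdorff distance, for fixed $k$. Cabello and Giannopoulos computed a $(1+\eps)$-approximation, with constant success probability, in time $O(n+\eps^{-16k+O(1)})$. We reduce this to $O(n+\eps^{-11k/6-9})$. For $k\ge2$ we also give an elementary algorithm that takes $O(n+\eps^{-2k-2})$ time. We first write the squared distance as a difference of convex functions, and obtain $O(\eps^{-2})$ candidate centers in the $4$-dimensional space of segments. We then split the $k$-tuples of candidates into boxes in which the centers essentially interact only in pairs, and search each box by fast matrix multiplication. For polylines with $\ell$ segments we obtain time $O(n+\eps^{-(\ell+1)k-O(\ell)})$. We also show that the exponent of $1/\eps$ cannot be made independent of $k$, unless $\mathrm{FPT}=\mathrm{W[1]}$.
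\end{abstract}

\section{Introduction}

In $k$-\emph{means} clustering one represents a data set by $k$ \emph{centers}, and pays for each data item its squared distance to the nearest center. For points in Euclidean space, the cost of one cluster is a quadratic function of its center, and many algorithms rely on this. For segments under the Hausdorff distance, the cost of one cluster is neither smooth nor convex, and even the case $k=1$ needs some work.

Cabello and Giannopoulos~\cite{CG} introduced the problem for segments and polylines. For fixed $k$, their approximation scheme takes linear time plus a term that depends only on the accuracy $\eps$. This paper is about how small that term can be.

\subsection{Formalization of the problem}

We denote by $(\Seg,d_H)$ the space of closed segments in $\RR^2$ with the Hausdorff distance. Single points count as segments. Let $S$ be a finite family of segments, where $p\in S$ has weight $w_p>0$. In an \emph{unweighted} family all weights are $1$. For a finite set $C\subset\Seg$ we put
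\[
 d_H(p,C):=\min_{s\in C}d_H(p,s),\qquad \cost_S(C):=\sum_{p\in S}w_p\,d_H^2(p,C).
\]
A \emph{solution} is a nonempty set of at most $k$ segments, which need not belong to $S$. We write $\opt(S)$ for the minimum cost of a solution. A $(1+\eps)$-\emph{approximation} is a solution of cost at most $(1+\eps)\opt(S)$. For polylines the definitions are the same, with input and centers having at most $\ell$ segments each.

\subsection{Results}

Our main result, Theorem~\ref{thm:main}, is a faster approximation scheme for $n$ unweighted segments. The table shows the term that is added to $O(n)$ in the running time, for constant success probability. Here $\eta>0$ is an arbitrary constant.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & Cabello and Giannopoulos~\cite{CG} & This paper\\ \hline
segments, $k=1$ & $\eps^{-15}\log^5(1/\eps)$ & $\eps^{-4}\log(1/\eps)$\\
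segments, $k\ge2$ & $\eps^{-16k+4-\eta}$ & $\min\{\eps^{-2k-2},\ \eps^{-11k/6-9}\}$\\
polylines & $\eps^{-8(\ell+1)k+O(1)}$ & $\eps^{-(\ell+1)k-O(\ell)}$\\ \hline
\end{tabular}
\end{center}

We keep the coreset of~\cite{CG} and replace the optimization step by two new ingredients. The first, in Section~\ref{sec:candidates}, is a set of $O(\eps^{-2})$ candidate centers that contains a $(1+\eps)$-approximation. Rounding endpoints to a grid would use about $\eps^{-4}$ candidates. Trying all $k$-tuples of our candidates gives the exponent $2k+2$.

The second ingredient, in Section~\ref{sec:search}, avoids trying all tuples by reducing the search to finding cliques. It gives the exponent $(\frac43+\frac{2\omega}{9})k+9$, where $\omega$ is the exponent of matrix multiplication. The coefficient $11/6$ uses the recent bound $\omega\le9/4$~\cite{OpenAIomega,Pass}; the earlier bound $\omega<2.372$~\cite{Alman} gives $1.861$. The same technique yields the result for polylines in Section~\ref{sec:polylines}.

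We begin, in Section~\ref{sec:hard}, with a limit on such improvements. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm takes time $f(k)\cdot(n/\eps)^{O(1)}$. Under the Satisfiability Hypothesis, no algorithm takes time $2^{k^{O(1)}}(n/\eps)^{O(k^{1-\gamma})}$ with $\gamma>0$. We do not determine the best possible exponent, and we do not claim that $11/6$ is optimal.

\subsection{Related work}

For points in $\RR^d$, candidate sets go back to the approximate centroid sets of Matou\v{s}ek~\cite{Matousek}, whose size grows like $\eps^{-d}$. Har-Peled and Mazumdar~\cite{HM} combined them with coresets, built from exponential grids around a rough solution. We use a similar system of scales. The square root that we gain is the one in the approximation of convex bodies by Dudley~\cite{Dudley} and by Bronshteyn and Ivanov~\cite{BI}, and Lemma~\ref{le:local} adapts their idea. Differences of convex functions have been used to design iterative clustering methods; see for example~\cite{NRG}.

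When $k$ is large and $\eps$ is fixed, there are near-linear approximation schemes for low-dimensional and doubling spaces~\cite{CFS,CKSS}, and for $k$-median of curves under the discrete Fr\'echet distance~\cite{DHPSY}. Nath and Taylor~\cite{NT} treat $k$-median of finite point sets under the Hausdorff distance. The space $(\Seg,d_H)$ is doubling, by Lemma~\ref{le:endpoints} below. However, the running times in~\cite{CFS,CKSS} are exponential in a power of $1/\eps$.

Cohen-Addad, de Mesmay, Rotenberg and Roytman~\cite{CMRR} proved parameterized hardness of clustering in $\RR^4$ with prescribed candidate centers; see also~\cite{Exact} for exact Euclidean $k$-means. From~\cite{CMRR} we take the idea of letting centers play the role of vertices that cover edges. In our setting the centers are unrestricted and have to be forced into position. The Exponential Time Hypothesis has recently been reported to be false~\cite{OpenAIETH}, and we do not use it. The weaker Satisfiability Hypothesis is due to Stearns and Hunt~\cite{SH}; see also~\cite{MIT}.

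\subsection{Definitions and notation}

We write $[k]=\{1,\dots,k\}$, $|\cdot|$ for the Euclidean norm, and $\dist(x,s)$ for the distance from a point $x$ to a set $s$. The closed ball with center $z$ and radius $\lambda$ is $B(z,\lambda)$. A point $z=(a,b)\in\RR^4$ describes the segment $s(z)=ab$. For a segment $p$ and a weighted family $P$ we set
\[
 f_p(z):=d_H^2(p,s(z)),\qquad \cost_P(z):=\sum_{p\in P}w_pf_p(z).
\]
Since the distance to a segment is a convex function,
\begin{equation}\label{eq:dH}
\begin{aligned}
 d_H(ab,a'b')&=\max\{\dist(a,a'b'),\,\dist(b,a'b'),\,\dist(a',ab),\,\dist(b',ab)\}\\
 &\le\max\{|a-a'|,|b-b'|\}.
\end{aligned}
\end{equation}

Our algorithms run on a real RAM that can find the roots of a polynomial of constant degree in constant time. From Section~\ref{sec:candidates} on, hidden constant factors may depend on $k$, $\ell$, $\eta$ and other fixed parameters. Section~\ref{sec:hard} uses the usual bit model, and its constants are absolute.

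\section{A hardness result for $k$-means in $(\Seg,d_H)$}
\label{sec:hard}

\begin{theorem}\label{thm:hard}
Let $G$ be a graph with $N$ vertices, where $N$ is sufficiently large. Let $\kappa\in[N]$ and $k=2\kappa+1$. In time $N^{O(1)}$ we can construct an unweighted family $S$ of segments with rational coordinates and a rational $\tau'$ with the following property. If $G$ has a clique on $\kappa$ vertices, then $\opt(S)\le\tau'$. Otherwise $\opt(S)>(1+N^{-52})\tau'$.
\end{theorem}

For the proof we need two converses to the inequality in~\eqref{eq:dH}. The first is also used by the algorithm.

\begin{lemma}\label{le:endpoints}
\begin{enumerate}
\item[(i)] For each $z\in\RR^4$ and each segment $s'$ there is $z'\in\RR^4$ with $s(z')=s'$ and $|z-z'|\le3\,d_H(s(z),s')$.
\item[(ii)] Let $\iota(a,b)$ be the segment from $a$ to $b+(L,0)$. If $a,b,a',b'$ have norm at most $R$, and $L>2R$, then
\[
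 d_H(\iota(a,b),\iota(a',b'))\ge(1-4R^2/L^2)\max\{|a-a'|,|b-b'|\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_s(u)=\max_{x\in s}\langle x,u\rangle$. For each unit vector $u$ we have $|h_s(u)-h_{s'}(u)|\le d_H(s,s')$.

(i) Let $s=s(z)$ have endpoints $m\pm v$, and let $s'$ have endpoints $m'\pm v'$. Choose the sign of $v'$ so that $|v-v'|\le|v+v'|$; this determines $z'$. We have $h_s(u)=\langle m,u\rangle+|\langle v,u\rangle|$. Using both $u$ and $-u$, and the identity $\bigl||x|-|y|\bigr|=\min\{|x-y|,|x+y|\}$ for real numbers, we get
\[
 |\langle m-m',u\rangle|+\min\{|\langle v-v',u\rangle|,|\langle v+v',u\rangle|\}\le d_H(s,s').
\]
Thus $|m-m'|\le d_H(s,s')$. If $v\ne v'$, some $u$ makes an angle of at most $\pi/4$ with both lines spanned by $v-v'$ and $v+v'$, so $|v-v'|\le\sqrt2\,d_H(s,s')$. Hence $|z-z'|^2=2|m-m'|^2+2|v-v'|^2\le6\,d_H^2(s,s')$.

(ii) Put $\zeta=2R/L$. If the first coordinate of a unit vector $u$ is at most $-\zeta$, then the two functions $h$ take the values $\langle a,u\rangle$ and $\langle a',u\rangle$. So the Hausdorff distance is at least $|\langle a-a',u\rangle|$. Let $e$ be a unit vector parallel to $a-a'$ with nonpositive first coordinate. Either we may take $u=e$, or one of the vectors $u=(-\zeta,\pm\sqrt{1-\zeta^2})$ has $\langle e,u\rangle\ge1-\zeta^2$. The argument for $b-b'$ is symmetric.
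\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first build an instance in $\RR^2\times\RR^2$ with the metric $\max\{|a-a'|,|b-b'|\}$, and move it to $\Seg$ at the end. The vertex set of $G$ is $[N]$.

\medskip\noindent\emph{Labels.}
Put $q=(N^3,0)$ and $g=N^{-8}$. For $0\le i\le\kappa$, let $D_i$ be the unit disk centered at $o_i=(0,iN)$. For $u\in[N]$, let $e_u=(\cos(u/N^4),\sin(u/N^4))$. For a \emph{label} $x=(i,u)$ we define
\[
 P(x,r):=o_i+(1+r)e_u .
\]
Let $r_x$ be the solution of $|P(x,r)-2q|^2=r^2+g$. With $c=o_i+e_u-2q$, the equation reads $|c|^2+2r\langle c,e_u\rangle=g$. Since $|c|^2=4N^6+O(N^4)$ and $\langle c,e_u\rangle=-2N^3+O(1)$, we have $r_x=N^3+O(N)$.

Consider any $r=N^3+O(N)$. Then $|P(x,r)-q|=O(N^2)$, and the second coordinate of $P(x,r)$ lies in $[iN,iN+2]$. We say that a point $a$ \emph{selects} $x=(i,u)$ if $|a-o_i-e_u|<N^{-5}$. A point selects at most one label. We claim that for each $a\in D_0\cup\dots\cup D_\kappa$,
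\begin{equation}\label{eq:select}
 |a-P(x,r)|^2\ge
 \begin{cases} r^2&\text{if $a$ selects $x$,}\\ r^2+g&\text{otherwise.}\end{cases}
\end{equation}
If $a\in D_i$, write $a=o_i+e_u+v$. From $|e_u+v|\le1$ we get $-2\langle v,e_u\rangle\ge|v|^2$. Hence $|a-P(x,r)|^2=|v-re_u|^2\ge r^2+r|v|^2$, which suffices because $rN^{-10}>g$. If $a\in D_{i'}$ with $i'\ne i$, let $\rho=|P(x,r)-o_{i'}|$. Comparing second coordinates gives $\rho^2-(1+r)^2\ge(N-2)^2-4$. Therefore
\[
 |a-P(x,r)|^2-r^2\ge(\rho-1)^2-r^2\ge\tfrac12\bigl(\rho^2-(1+r)^2\bigr)>g,
\]
and the claim holds.

\medskip\noindent\emph{The instance.}
We define a bipartite multigraph $H$. Each side consists of the labels $(i,u)$ with $i\ge1$ and the dummy label $(0,1)$. For $i,j\ge1$, join the left vertex $(i,u)$ to the right vertex $(j,v)$ if $i=j$ and $u\ne v$, or if $i\ne j$ and $uv\notin E(G)$. Then join each non-dummy vertex to the opposite dummy by parallel edges, until its degree is $\kappa N$. The graph $H$ has $O(N^4)$ edges.

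Let $Z$ be a set of non-dummy vertices with at most one vertex $(i,\cdot)$ for each side and each $i$. Then $Z$ covers at most $2\kappa^2N$ edges, with equality exactly when $|Z|=2\kappa$ and $Z$ is independent. So equality can be attained if and only if $G$ has a $\kappa$-clique.

For each edge $xy$ of $H$, with $x$ on the left, the instance has the \emph{test point} $(P(x,r_x),P(y,r_x))$. We also define $k$ \emph{slots}, each with its \emph{anchors}:
\begin{itemize}
\item for $i\in[\kappa]$, the left slot $D_i\times\{q\}$, with the two anchors $(o_i,q\pm(0,1))$;
\item for $i\in[\kappa]$, the right slot $\{q\}\times D_i$, with the two anchors $(q\pm(0,1),o_i)$;
\item the slot $\{(2q,q)\}$, with the single anchor $(2q,q)$.
\end{itemize}
The instance has $W=N^{42}$ copies of each anchor, so its size is $n=O(N^{43})$. We set
\[
 \tau_1:=\sum_{xy\in E(H)}(r_x^2+g)-2\kappa^2Ng=O(N^{10}),\qquad \tau:=4\kappa W+\tau_1=O(N^{43}).
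\]

\noindent\emph{Solutions with one center in each slot.}
In such a solution the anchors cost $4\kappa W$. The test point of $xy$ is at squared distance $r_x^2+g$ from $(2q,q)$. Its distance to a left center $(a,q)$ is $|a-P(x,r_x)|$, and its distance to a right center $(q,b)$ is $|b-P(y,r_x)|$. By~\eqref{eq:select}, it costs at least $r_x^2$, and it costs $r_x^2+g$ unless a left center selects $x$ or a right center selects $y$.

Thus, if $G$ has no $\kappa$-clique, the test points cost at least $\tau_1+g$. If $u_1,\dots,u_\kappa$ is a clique, then using the points $o_i+e_{u_i}$ on both sides gives a solution of total cost $\tau$.

\medskip\noindent\emph{Arbitrary solutions.}
Suppose that some solution costs at most $\tau+g/2\le5NW$. Then each anchor has a center within distance $\sqrt{5N}$. Anchors of different slots are at least $N$ apart, so they have different nearest centers. As there are $k$ slots, each slot has its own center, which is nearest to all its anchors.

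If $(a,b)$ is the center of the $i$-th left slot, then the anchors of this slot cost at least
\[
 W\max\{2|a-o_i|^2,\ 2+2|b-q|^2\}\ge2W.
\]
The right slots are symmetric. Hence the test points cost at most $\tau_1+g/2$, and each center is within distance $\sqrt{(\tau_1+g)/W}=O(N^{-16})$ of its slot. Move the centers into their slots. This changes the cost of the test points by $O(N^4\cdot N^3\cdot N^{-16})<g/2$, so they now cost less than $\tau_1+g$. Therefore $G$ has a $\kappa$-clique.

\medskip\noindent\emph{From pairs of points to segments.}
Let $S$ be the image of the instance under $\iota$, with $L=N^{60}$. If $G$ has a $\kappa$-clique, then $\opt(S)\le\tau$ by~\eqref{eq:dH}. Conversely, take a solution for $S$ of cost at most $\tau+g/4$, and discard the centers that serve no segment. By Lemma~\ref{le:endpoints}(i), each remaining center is $\iota(a,b)$ with $|a|,|b|\le N^{23}$. By Lemma~\ref{le:endpoints}(ii), these pairs $(a,b)$ have cost at most $(1+O(N^{-74}))(\tau+g/4)\le\tau+g/2$. So $G$ has a $\kappa$-clique.

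Finally, move each endpoint by at most $N^{-60}$ to a rational point. This changes $\sqrt{\opt(S)}$ by at most $\sqrt n\,N^{-60}$. Now $\opt(S)\le\tau+g/16$ if there is a $\kappa$-clique, and $\opt(S)>\tau+3g/16$ otherwise. Any rational $\tau'\in[\tau+g/16,\tau+g/8]$ has the required property.
\end{proof}

We use the Satisfiability Hypothesis in this form: for no $\beta>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\beta})}$. For randomized algorithms, both assumptions below should be read in their randomized versions.

\begin{corollary}
Consider computing a $(1+\eps)$-approximation for $n$ segments, where $k$ and $\eps$ are part of the input.
\begin{enumerate}
\item[(i)] Unless $\mathrm{FPT}=\mathrm{W[1]}$, this cannot be done in time $f(k)\cdot(n/\eps)^{O(1)}$ for any computable $f$.
\item[(ii)] Under the Satisfiability Hypothesis, it cannot be done in time $2^{O(k^a)}(n/\eps)^{O(k^{1-\gamma})}$ for any constants $a\ge1$ and $\gamma\in(0,1)$.
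\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:hard}, the cost of a $(1+N^{-52})$-approximation tells whether $G$ has a $\kappa$-clique. This problem is W[1]-hard~\cite{DF}, which gives (i).

For (ii), split the $m$ clauses evenly into $\kappa=\lceil m^{1/(2a)}\rceil$ groups. Make a vertex for each group and each satisfying assignment of the variables of that group. Join consistent assignments of different groups. The graph has $2^{O(m/\kappa)}$ vertices, and it has a $\kappa$-clique exactly when the formula is satisfiable. We could thus decide satisfiability in time $2^{O(\sqrt m+m/\kappa^{\gamma})}$.
\end{proof}

\section{Candidate centers for $k$-means in $(\Seg,d_H)$}
\label{sec:candidates}

We first write $f_p$ as a difference of two convex functions with small slopes. The way we handle the maximum is classical~\cite{Hartman}.

\begin{lemma}\label{le:dc}
Let $p$ be a segment, let $z_0\in\RR^4$ and $\lambda>0$, and put $d_p=d_H(p,s(z_0))$. There is a function $\psi_p:\RR^4\to\RR$ such that $\psi_p$ and $\psi_p-f_p$ are convex. On $B(z_0,2\lambda)$, the functions $f_p$, $\psi_p$ and $\psi_p-f_p$ are $36(d_p+\lambda)$-Lipschitz. The value and a subgradient of $\psi_p$ at a given point can be computed in $O(1)$ time.
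\end{lemma}
\begin{proof}
By~\eqref{eq:dH} we have $f_p=\max\{g_1,\dots,g_4\}$, where each $g_i$ is the squared distance from an endpoint of one segment to the other segment. As a function of $z=(a,b)$, each $g_i$ is the minimum of
\[
 |(1-t)a+tb-x|^2
\]
over a fixed compact set of pairs $(t,x)\in[0,1]\times p$. The linear map $z\mapsto(1-t)a+tb$ has norm at most $1$. It follows that $\sqrt{g_i}$ is $1$-Lipschitz, and that $\phi_i(z):=|z-z_0|^2-g_i(z)$ is a maximum of convex quadratic functions. Define
\[
 \psi_p(z):=f_p(z)+\sum_{i=1}^4\phi_i(z)=|z-z_0|^2+\max_{i}\sum_{i'\ne i}\phi_{i'}(z).
\]
The two expressions show that $\psi_p-f_p$ and $\psi_p$ are convex. A subgradient of $\psi_p$ is obtained by differentiating the quadratic functions that attain the maxima.

On $B(z_0,2\lambda)$ we have $\sqrt{g_i}\le\sqrt{f_p}\le d_p+2\lambda$. So $g_i$ and $f_p$ are $2(d_p+2\lambda)$-Lipschitz there, while $|z-z_0|^2$ is $4\lambda$-Lipschitz. Each of the three Lipschitz constants is therefore at most $10(d_p+2\lambda)+16\lambda\le36(d_p+\lambda)$.
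\end{proof}

The next lemma finds candidates in one ball that work for all possible clusters at once. We do not use grid points as centers. Instead, each grid point defines a convex program, and the solution of that program is the candidate. The error is then quadratic in the grid width.

\begin{lemma}\label{le:local}
Let $P$ be a nonempty weighted family of segments, let $z_0\in\RR^4$, $\lambda>0$ and $\xi\in(0,1]$, and put
\[
 \Lambda:=36\sum_{p\in P}w_p\bigl(d_H(p,s(z_0))+\lambda\bigr).
\]
In time $O(|P|\,\xi^{-2}\log(2/\xi))$ we can compute a set $V\subset\RR^4$ of $O(\xi^{-2})$ points such that, for each $P'\subseteq P$ and each $z^*\in B(z_0,\lambda)$, some $z\in V$ satisfies
\[
 \cost_{P'}(z)\le\cost_{P'}(z^*)+\xi\lambda\Lambda .
\]
\end{lemma}
\begin{proof}
Put $\Psi=\sum_{p\in P}w_p\psi_p$ and $K=\Lambda/\lambda$. Let $Y$ consist of the points of the grid $z_0+\lambda\sqrt\xi\,\mathbb Z^4$ that lie in $B(z_0,3\lambda)$. Then $|Y|=O(\xi^{-2})$, and each point of $B(z_0,2\lambda)$ is within distance $\lambda\sqrt\xi$ of $Y$.

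For each $y\in Y$ we compute a point $z_y\in B(z_0,\lambda)$ that minimizes
\[
 \Psi(z)+\tfrac K2|z-y|^2
\]
over this ball, up to an additive error of $\xi\lambda\Lambda/2$. The function is convex and varies by $O(\lambda\Lambda)$ on the ball. In fixed dimension, the error of the ellipsoid method relative to this variation decreases exponentially with the number of steps~\cite[Section~2.2]{Bubeck}. So $O(\log(2/\xi))$ steps suffice, and each takes $O(|P|)$ time. We set $V=\{z_y\mid y\in Y\}$.

Now fix $P'$ and $z^*$. The function
\[
 \Psi-\cost_{P'}=\sum_{p\in P'}w_p(\psi_p-f_p)+\sum_{p\in P\setminus P'}w_p\psi_p
\]
is convex, and it is $\Lambda$-Lipschitz on $B(z_0,2\lambda)$. Let $u$ be a subgradient of it at $z^*$, so that $|u|\le\Lambda$. The point $y^*=z^*+u/K$ lies in $B(z_0,2\lambda)$. Take $y\in Y$ with $|y-y^*|\le\lambda\sqrt\xi$, and put $v=z_y-z^*$. The choices of $z_y$ and $u$ give
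\begin{align*}
 \Psi(z_y)-\Psi(z^*)&\le K\langle y-z^*,v\rangle-\tfrac K2|v|^2+\tfrac12\xi\lambda\Lambda,\\
 (\Psi-\cost_{P'})(z_y)-(\Psi-\cost_{P'})(z^*)&\ge K\langle y^*-z^*,v\rangle .
\end{align*}
Subtracting, we obtain
\begin{align*}
 \cost_{P'}(z_y)-\cost_{P'}(z^*)
 &\le K\langle y-y^*,v\rangle-\tfrac K2|v|^2+\tfrac12\xi\lambda\Lambda\\
 &\le\tfrac K2|y-y^*|^2+\tfrac12\xi\lambda\Lambda\ \le\ \xi\lambda\Lambda.\qedhere
\end{align*}
\end{proof}

It remains to choose the balls. Let $T$ be a weighted family of segments. A \emph{rough solution} for $T$ is a solution $\{o_1,\dots,o_k\}$ whose cost $A$ is at most $16\opt(T)$. We assume $A>0$, as otherwise the rough solution is optimal. Assign each $p\in T$ to a nearest $o_i$. Let $T_i$ be the resulting clusters and let $W_i$ be their weights; empty clusters are ignored. For $p\in T_i$ define
\[
 r_p:=d_H(p,o_i)+\sqrt{8A/W_i}.
\]
These radii are closely related to the sensitivity bounds in~\cite{CG,FL}. They satisfy
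\begin{equation}\label{eq:M}
 M:=\sum_{p\in T}w_pr_p^2\le2A+16kA=O(\opt(T)).
\end{equation}
The \emph{truncated cost} of a solution $C$ is
\[
 \tcost(C):=\sum_{p\in T}w_p\min\{r_p^2,\,d_H^2(p,C)\}\le\cost_T(C).
\]

\begin{lemma}\label{le:trunc}
If $\tcost(C)\le2A$, then $d_H(p,C)\le r_p$ for all $p\in T$. In particular, $\tcost(C)=\cost_T(C)$.
\end{lemma}
\begin{proof}
It is enough to show $d_H(o_i,C)\le\sqrt{8A/W_i}$ for each $i$. If this fails for some $i$, then each $p\in T_i$ has
\[
 \min\{r_p,d_H(p,C)\}+d_H(p,o_i)\ge\sqrt{8A/W_i}.
\]
Squaring and summing over $T_i$ with weights gives $8A\le2\tcost(C)+2A\le6A$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:candidates}
Let $k$ be fixed and let $\eps\in(0,1/2)$. Given a weighted family $T$ of segments and a rough solution, we can compute in time $O(|T|\log|T|+|T|\,\eps^{-2}\log(1/\eps))$ a set of $O(\eps^{-2})$ segments that contains a $(1+\eps)$-approximation for $T$.
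\end{theorem}
\begin{proof}
We choose \emph{scales} greedily. The first scale is the smallest $r_p$, and the scale after $R$ is the smallest $r_p$ that is at least $2R$. Thus each $r_p$ lies in $[R,2R)$ for some scale $R$. For each scale $R$ and each $i\in[k]$, put
\[
 P_{i,R}:=\{p\in T\mid r_p\ge R,\ d_H(p,o_i)\le5r_p\},\qquad
 \Phi(R):=12\cdot36\cdot17\cdot R\sum_{p:\,r_p\ge R}w_pr_p .
\]
The scales that are at most $r_p$ add up to at most $2r_p$. Hence $\sum_R\Phi(R)=O(M)=O(A)$.

Fix $z_i$ with $s(z_i)=o_i$. For the family $P_{i,R}$, the point $z_i$ and the radius $\lambda=12R$, the quantity $\Lambda$ of Lemma~\ref{le:local} satisfies $\lambda\Lambda\le\Phi(R)$. Put $\beta=\eps A/(16k)$. Whenever $\Phi(R)>\beta$ and $P_{i,R}\ne\emptyset$, we apply the lemma to these data with $\xi=\beta/\Phi(R)$. Let $V$ consist of all the resulting points together with $z_1,\dots,z_k$. Then
\[
 |V|=O\Bigl(1+\sum_R\Phi(R)^2/\beta^2\Bigr)=O(A^2/\beta^2)=O(\eps^{-2}).
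\]
The scales and the values $\Phi(R)$ are found by sorting. Each $\xi$ is $\Omega(\eps)$, so the same sum gives the running time.

Take an optimal solution and partition $T$ into its clusters. Let $s^*$ be a center with a nonempty cluster $P'$. By Lemma~\ref{le:trunc}, $d_H(p,s^*)\le r_p$ for each $p\in P'$. Let $p_0\in P'$ have the smallest radius, and choose $i$ and $R$ with $p_0\in T_i$ and $R\le r_{p_0}<2R$. Then $d_H(s^*,o_i)\le2r_{p_0}<4R$. By Lemma~\ref{le:endpoints}(i), we have $s^*=s(z^*)$ for some $z^*\in B(z_i,12R)$. Moreover, each $p\in P'$ has $r_p\ge R$ and $d_H(p,o_i)\le r_p+4R\le5r_p$, so $P'\subseteq P_{i,R}$.

If $\Phi(R)>\beta$, Lemma~\ref{le:local} gives $z\in V$ with $\cost_{P'}(z)\le\cost_{P'}(z^*)+\beta$. Otherwise $z=z_i$ satisfies the same inequality, because $\cost_{P'}$ is $\Lambda$-Lipschitz on the ball and $\lambda\Lambda\le\beta$. Replacing all the centers in this way increases the cost by at most $k\beta\le\eps\opt(T)$.
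\end{proof}

\section{An algebraic approach to searching the candidates}
\label{sec:search}

We set up the search in a form that also covers polylines. Let $D$ be fixed. For each $p\in T$, let $f_p:\RR^D\to\RR_{\ge0}$ be a continuous function whose graph is semialgebraic of constant complexity. For segments, $D=4$. Given a finite set $V\subset\RR^D$, we want to minimize the normalized truncated cost
\[
 F(v_1,\dots,v_k):=\frac1M\sum_{p\in T}w_p\min\{r_p^2,f_p(v_1),\dots,f_p(v_k)\}
\]
over $V^k$, with additive error $O(\eps)$.

We first turn the minimum into a product. For each $p$, sort the numbers $0$, $r_p^2$ and $\min\{r_p^2,f_p(v)\}$ for $v\in V$. For any two consecutive distinct numbers $y'<y''$, create an \emph{element} $e=(p,y)$, where $y=(y'+y'')/2$. Give it the weight $\mu(e)=w_p(y''-y')/M$. The set $\Omega$ of elements has size $O(|T||V|)$ and total weight $1$. Let $\chi_e(v)$ be $1$ if $f_p(v)>y$, and $0$ otherwise. Then, on $V^k$,
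\begin{equation}\label{eq:product}
 F(v_1,\dots,v_k)=\sum_{e\in\Omega}\mu(e)\prod_{i=1}^k\chi_e(v_i).
\end{equation}
For $Q\subseteq V$, let $X(Q)$ be the set of elements $e$ such that $\chi_e$ is not constant on $Q$.

We use the following result. The bound on the number of components is the classical Milnor--Thom bound.

\begin{theorem}[Guth~\cite{Guth}; Agarwal, Aronov, Ezra and Zahl~\cite{AAEZ}]\label{thm:guth}
Let $\Gamma$ be a multiset of semialgebraic subsets of $\RR^D$, each of dimension at most $D-1$ and of bounded complexity. There is a constant $c\ge1$, depending only on $D$ and the complexity bound, with the following property. For each fixed integer $\Delta\ge1$, we can compute in expected time $O(|\Gamma|)$ a nonzero polynomial of degree at most $\Delta$ such that the complement of its zero set has at most $c\Delta^D$ connected components, each meeting at most $c|\Gamma|/\Delta$ members of $\Gamma$.
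\end{theorem}

A standard recursion turns this into a weighted cutting of $V$.

\begin{lemma}\label{le:cutting}
Let $\eta>0$ be fixed. Given nonnegative weights $\nu$ on $\Omega$ and $\rho\ge1$, we can partition $V$ into $O(\rho^{D+\eta})$ nonempty parts $Q$, each with $\nu(X(Q))\le\nu(\Omega)/\rho$. The expected time is $O(\rho^{D+\eta}|\Omega||V|)$.
\end{lemma}
\begin{proof}
For $e=(p,y)$, let $\gamma_e$ be the boundary of $\{z\mid f_p(z)>y\}$. This set is semialgebraic, of bounded complexity and of dimension at most $D-1$.

We refine a part $Q$ with $\nu(X(Q))>0$ as follows. For each $e\in X(Q)$, put $\lceil|X(Q)|\,\nu(e)/\nu(X(Q))\rceil$ copies of $\gamma_e$ into $\Gamma$. Then $|\Gamma|\le2|X(Q)|$. Apply Theorem~\ref{thm:guth}. The union of the components is dense, so we can assign each $v\in Q$ to a component whose closure contains it. This takes constant time per point~\cite{BPR}.

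Let $Q'$ be the set assigned to one component, and let $e=(p,y)\in X(Q')\subseteq X(Q)$. By construction, no $v\in V$ has $f_p(v)=y$. Thus $f_p-y$ is positive at one point of $Q'$ and negative at another. By continuity it takes both signs in the component, which therefore meets $\gamma_e$. Counting copies gives $\nu(X(Q'))\le(2c/\Delta)\,\nu(X(Q))$.

Choose $\Delta>2c$ so large that $c\Delta^D\le(\Delta/2c)^{D+\eta}$. Starting from $V$, refine all parts for $\lceil\log\rho/\log(\Delta/2c)\rceil$ rounds. The number of parts and the number of refinements are $O(\rho^{D+\eta})$. Each refinement takes expected time $O(|\Omega||V|)$.
\end{proof}

We now cut $V$ once for each center. The weights used for the $i$-th center depend on the parts chosen for the earlier centers. This lets us keep the intersections of the sets $X(Q_i)$ small.

\begin{lemma}\label{le:boxes}
Let the integer $j\ge1$ and $\eta>0$ be fixed. For some $b=O(\eps^{-(D+\eta)/(j+1)})$, we can construct a rooted tree with all leaves at depth $k$ and with the following properties.
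\begin{itemize}
\item Each internal node has at most $b$ children, labeled by the parts of a partition of $V$.
\item For each leaf, with labels $Q_1,\dots,Q_k$ on the path to it, there are functions $F_I:\prod_{i\in I}Q_i\to[-1,1]$, for $I\subseteq[k]$ with $|I|\le j$, such that
\[
 \Bigl|F(v)-\sum_{|I|\le j}F_I\bigl((v_i)_{i\in I}\bigr)\Bigr|\le2^k\eps
 \qquad\text{for all $v$ in the \emph{box} }Q_1\times\dots\times Q_k .
\]
\end{itemize}
An internal node takes expected time $O(b|T||V|^2)$. Tabulating the functions of a leaf takes time $O(|T||V|^{j+1})$.
\end{lemma}
\begin{proof}
Put $h=\eps^{1/(j+1)}$. Along a path, write $X_I=\bigcap_{i\in I}X(Q_i)$, with $X_\emptyset=\Omega$. At depth $i$ we maintain the invariant
\begin{equation}\label{eq:invariant}
 \mu(X_I)\le h^{|I|}\qquad\text{for all }I\subseteq[i].
\end{equation}
It holds at the root. At a node of depth $i-1$, define
\[
 \nu(e):=\mu(e)\sum_{I\subseteq[i-1]:\ e\in X_I}h^{-|I|}.
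\]
The invariant gives $\nu(\Omega)\le2^k$. We create the children by Lemma~\ref{le:cutting} with $\rho=2^k/h$. For each child $Q_i$ and each $I\subseteq[i-1]$ we have
\[
 h^{-|I|}\mu(X_I\cap X(Q_i))\le\nu(X(Q_i))\le h,
\]
so the invariant is preserved.

At a leaf, pick any $q_i\in Q_i$ for each $i$. In~\eqref{eq:product}, write each factor as $\chi_e(q_i)+(\chi_e(v_i)-\chi_e(q_i))$ and expand. This gives $F=\sum_{I\subseteq[k]}F_I$ on the box, where
\[
 F_I:=\sum_{e\in\Omega}\mu(e)\prod_{i\in I}\bigl(\chi_e(v_i)-\chi_e(q_i)\bigr)\prod_{i\notin I}\chi_e(q_i).
\]
Only elements of $X_I$ contribute to $F_I$, so $|F_I|\le h^{|I|}$ by~\eqref{eq:invariant}. In particular, each term with $|I|>j$ has absolute value at most $\eps$. One value of $F_I$ is computed in $O(|\Omega|)$ time.
\end{proof}

The boxes partition $V^k$. We search each of them with the grouping technique of Ne\v{s}et\v{r}il and Poljak~\cite{NP}, in the weighted form of Williams~\cite{Williams}. For our main theorem we only need triangles in graphs, which is the case $j=2$, $t=3$ below. We state the general case so that other algorithms for cliques and hypercliques, such as those of~\cite{Fischer}, can be substituted.

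\begin{theorem}\label{thm:search}
Fix integers $k\ge1$ and $t>j\ge2$, and fix $\theta\in[j/t,1]$. Assume that in a $t$-partite $j$-uniform hypergraph with at most $N$ vertices per part, a clique on $t$ vertices can be found, if there is one, in time $O(N^{\theta t})$. Put
\[
 \gamma:=2\theta+\frac{4(1-\theta)}{j+1},\qquad c_0:=\max\Bigl\{2j+4,\ \binom tj+2\theta t\Bigr\}.
\]
Given a weighted family $T$ of $O(\eps^{-2})$ segments and a rough solution, we can compute a $(1+\eps)$-approximation for $T$ in expected time $O(\eps^{-\gamma k-c_0-\eta})$, for any $\eta>0$.
\end{theorem}
\begin{proof}
Let $V\subset\RR^4$ be the set from Theorem~\ref{thm:candidates}, so that $|V|=O(\eps^{-2})$. Build the tree of Lemma~\ref{le:boxes}, with a small $\eta'>0$ in place of $\eta$. Round all tabulated values to multiples of $\eps$, by binary search.

Consider a box $Q_1\times\dots\times Q_k$, and let $m=\prod_i|Q_i|$ be its size. Distribute the indices of $[k]$ into $t$ groups, always adding the next index to a group whose product of sizes $|Q_i|$ is currently smallest. That product is at most $m^{1/t}$. So in the end each group has product at most $N:=|V|m^{1/t}$.

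Form the complete $t$-partite $j$-uniform hypergraph with one part for each group. The vertices of a part are the choices of $v_i\in Q_i$ for all indices $i$ in the group; an empty group has one vertex. The $t$-cliques correspond to the tuples of the box. Assign each set $I$ with $|I|\le j$ to some $j$ groups whose union contains it. The weight of a hyperedge is the sum of the rounded terms $F_I$ assigned to its groups. The total weight of a clique then differs from the value of $F$ by $O(\eps)$.

A hyperedge has $O(1/\eps)$ possible weights. We try all ways of prescribing a weight for each of the $\binom tj$ sets of $j$ parts. For each, we keep the hyperedges with the prescribed weights and look for a clique. This finds a clique of minimum weight in time $O(\eps^{-\binom tj}|V|^{\theta t}m^\theta)$. Including the tables, the box takes time $O(\eps^{-c_0}\log(1/\eps)\,m^\theta)$.

By concavity, the children of any node satisfy $\sum_Q|Q|^\theta\le b^{1-\theta}|V|^\theta$. By induction on the depth,
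\[
 \sum_{\text{boxes}}m^\theta\le\bigl(b^{1-\theta}|V|^\theta\bigr)^k=O(\eps^{-\gamma k-\eta'k}).
\]
Since $m\ge1$, this also bounds the number of nodes, up to a constant factor. Each internal node takes expected time $O(\eps^{-8})$, and $c_0\ge8$. For small enough $\eta'$ we get the stated running time.

We return the clique of smallest weight over all boxes. It minimizes $F$ on $V^k$ up to $O(\eps)$. By Theorem~\ref{thm:candidates} and~\eqref{eq:M}, its truncated cost is $(1+O(\eps))\opt(T)$. If we run the algorithm with $\eps$ divided by a suitable constant, this is at most $(1+\eps)\opt(T)\le2A$. By Lemma~\ref{le:trunc}, the truncated cost is then the true cost.
\end{proof}

\section{Putting it all together}
\label{sec:together}

To reduce the size of the input we use the following coreset. It is built with the sensitivity framework of Feldman and Langberg~\cite{FL}.

\begin{theorem}[{Cabello and Giannopoulos~\cite[Section 4]{CG}}]\label{thm:coreset}
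Let $k$ be fixed and let $\delta,\eps\in(0,1/2)$. From a family $S$ of $n$ unweighted segments we can compute, in time $O(n\log(1/\delta))$, a weighted subfamily $T$ of size $O(\eps^{-2}\log(1/\delta))$. With probability at least $1-\delta$, all solutions $C$ satisfy $|\cost_T(C)-\cost_S(C)|\le\eps\cost_S(C)$.
\end{theorem}

Assume $\eps\le1/3$. We apply Theorem~\ref{thm:coreset} twice, each time with failure probability $1/8$. With accuracy $\eps$ we get a family $T$ of size $O(\eps^{-2})$, and with accuracy $1/3$ we get a family $T_0$ of constant size. Suppose that both applications succeed.

In constant time we find the best solution $C_0$ for $T_0$ that consists of members of $T_0$. Replacing each optimal center by the nearest member of its cluster at most doubles each distance. Hence $\cost_{T_0}(C_0)\le4\opt(T_0)$. It follows that $\cost_S(C_0)\le8\opt(S)$ and $\cost_T(C_0)\le16\opt(T)$, so $C_0$ is a rough solution for $T$.

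There are now two ways to compute a $(1+\eps)$-approximation $C$ for $T$. The first is to compute the candidates of Theorem~\ref{thm:candidates} and evaluate all $k$-tuples on $T$. This takes time $O(\eps^{-4}\log(1/\eps)+\eps^{-2k-2})$.

The second is Theorem~\ref{thm:search} with $j=2$ and $t=3$. A triangle can be found with one matrix product, so $\theta$ may be any number slightly larger than $\omega/3$. Then $c_0=8$ and $\gamma=\frac43+\frac23\theta$. Taking $\theta-\omega/3$ and $\eta$ small in terms of $k$, the expected time is
\[
 O\bigl(\eps^{-(4/3+2\omega/9)k-9}\bigr)=O\bigl(\eps^{-11k/6-9}\bigr),
\]
where we used $\omega\le9/4$~\cite{OpenAIomega,Pass}. We abort if the computation takes four times its expected bound, which has probability at most $1/4$.

In both cases, with probability at least $1/2$ we obtain $C$ with
\[
 \cost_S(C)\le\frac{1+\eps}{1-\eps}\opt(T)\le\frac{(1+\eps)^2}{1-\eps}\opt(S).
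\]
We rescale $\eps$ by a constant. We then repeat everything $O(\log(1/\delta))$ times, evaluate each result on $S$ in $O(n)$ time, and keep the best. This proves our main theorem.

\begin{theorem}\label{thm:main}
Fix a positive integer $k$. Given $n$ unweighted segments in the plane and $\delta,\eps\in(0,1/2)$, we can compute, with probability at least $1-\delta$, a $(1+\eps)$-approximation for $k$-means in $(\Seg,d_H)$ in time
\[
 O\Bigl(\bigl(n+\min\{\eps^{-2k-2}+\eps^{-4}\log(1/\eps),\ \eps^{-11k/6-9}\}\bigr)\log(1/\delta)\Bigr).
\]
\end{theorem}

The first term of the minimum uses neither polynomial partitions nor matrix multiplication. It is $O(\eps^{-4}\log(1/\eps))$ for $k=1$, which is the case of the Fr\'echet mean, and $O(\eps^{-2k-2})$ for $k\ge2$. The second term has the smaller exponent when $k>42$.

\section{Extension to polylines}
\label{sec:polylines}

Let $\ell$ be fixed. Allowing repeated vertices, a polyline with at most $\ell$ segments is described by a point $z\in\RR^D$, where $D=2\ell+2$. We denote it by $\pi(z)$. We have no analogue of Lemma~\ref{le:dc} for polylines. Instead we use a much larger candidate set together with Lemma~\ref{le:boxes} for $j=1$. The number of boxes does not depend on the number of candidates.

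For a polyline $p$, the function $f_p(z)=d_H^2(p,\pi(z))$ is continuous. The condition $f_p(z)\le y$ is a first-order formula of constant size in $z$, $y$ and the vertices of $p$. By quantifier elimination~\cite{BPR}, it is semialgebraic of constant complexity.\footnote{The first arXiv version of~\cite{CG} writes the distance as a max-min of Hausdorff distances between single segments. That expression depends on how the polylines are subdivided, so we work from the definition. Our argument applies to either quantity.} The proof of Theorem~\ref{thm:coreset} needs only the triangle inequality, distance evaluation in constant time, and a bound on the VC-dimension that follows from such a description~\cite[Section~6]{CG}. So we obtain $T$ and a rough solution as in Section~\ref{sec:together}. The radii $r_p$, the bound~\eqref{eq:M} and Lemma~\ref{le:trunc} carry over to any metric space.

Consider the $O(\eps^{-3})$ sets
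\[
 \{z\in\RR^D\mid f_p(z)\le i\eps r_p^2\},\qquad p\in T,\quad i=0,1,\dots,\lceil1/\eps\rceil .
\]
In time $O(\eps^{-O(\ell)})$ we compute a set $V$ with a point in each realizable sign condition of the polynomials that define them~\cite[Chapter~13]{BPR}. For each $z\in\RR^D$, some $v\in V$ lies in exactly the same sets, and hence
\[
 \min\{r_p^2,f_p(v)\}\le\min\{r_p^2,f_p(z)\}+\eps r_p^2\qquad\text{for all }p\in T .
\]
Therefore some tuple in $V^k$ has truncated cost at most $\opt(T)+\eps M$.

Apply Lemma~\ref{le:boxes} with $j=1$ and $\eta=2/k$. There are at most $b^k=O(\eps^{-(\ell+1)k-1})$ boxes. In each box, $F$ is within $2^k\eps$ of $F_\emptyset+\sum_iF_{\{i\}}(v_i)$, and we minimize this sum separately in each coordinate. Each node of the tree takes expected time $O(\eps^{-O(\ell)})$. The best tuple found has truncated cost $(1+O(\eps))\opt(T)$. We finish with Lemma~\ref{le:trunc}, rescaling and repetition, as before.

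\begin{theorem}
Fix positive integers $k$ and $\ell$. Given $n$ unweighted polylines in the plane with at most $\ell$ segments each, and $\delta,\eps\in(0,1/2)$, we can compute, with probability at least $1-\delta$, a $(1+\eps)$-approximation for $k$-means among such polylines in time
\[
 O\bigl((n+\eps^{-(\ell+1)k-O(\ell)})\log(1/\delta)\bigr).
\]
The constant in the term $O(\ell)$ is absolute.
\end{theorem}

\end{document}
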